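\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\R}{\mathsf{R}}
\renewcommand{\H}{\mathsf{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\M}}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cost}{cost}

\title{Socle pairings and the independence of $\kappa$ and $\lambda$ classes beyond the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the classes $\kappa_2,\kappa_3,\dots$ satisfy no relation on $\M_g$ through the middle degree $(g-2)/2$, and that the Chern characters $\ch_5,\ch_7,\dots$ of the Hodge bundle satisfy no relation through degree $2(g-2)/3$, about twice the stable range. In both cases, every nonzero polynomial is detected by Faber's pairing. For a set of $\kappa$ classes of density $\theta$, the pairing has a sharp threshold at degree $g/(1+\theta)$. On $\M_{g,n}^{\ct}$, the $\lambda_g$-pairing detects every nonzero polynomial of degree at most $g-2$ in the $\psi$ classes, the $\kappa$ classes, and the odd Chern characters of the Hodge bundle.
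\end{abstract}

\maketitle

\section{Introduction}

\subsection{The tautological ring}
Let $\Mb_{g,n}$ be the moduli space of stable $n$-pointed complex curves of genus $g$. It carries the cotangent line classes $\psi_i$, the Arbarello--Cornalba classes $\kappa_j$, and the Hodge bundle $\mathbb{E}$. We write $\lambda_j=c_j(\mathbb{E})$ and $\ch_j=\ch_j(\mathbb{E})$. Chow rings and cohomology have rational coefficients, and $\R^*$ denotes the tautological Chow ring.

By Mumford \cite{Mumford}, $\ch_j=0$ for even $j>0$, so the $\lambda$ classes are polynomials in $\ch_1,\ch_3,\dots$. On the moduli space $\M_g$ of smooth curves,
\begin{equation}\label{mumford}
\ch_{2i-1}=\frac{B_{2i}}{(2i)!}\,\kappa_{2i-1}.
\end{equation}

Homological stability shows that the $\kappa$ classes satisfy no relation in degree at most $g/3$ \cite{Boldsen}. Beyond this \emph{stable range} there are the Faber--Zagier relations, proven by Pandharipande and Pixton \cite{PP} and conjectured to be complete. Relations bound the tautological ring from above. We are concerned here with bounds from below.

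\subsection{The Gorenstein property}
For $g\geq 2$, there are intersection pairings
\begin{equation}\label{smoothpairing}
\R^d(\M_g)\times \R^{g-2-d}(\M_g)\to\qq,\qquad
(\alpha,\beta)\mapsto\int_{\Mb_g}\overline\alpha\,\overline\beta\,\lambda_g\lambda_{g-1},
\end{equation}
and, on the moduli space of curves of compact type,
\begin{equation}\label{ctpairing}
\R^d(\M^{\ct}_{g,n})\times \R^{2g-3+n-d}(\M^{\ct}_{g,n})\to\qq,\qquad
(\alpha,\beta)\mapsto\int_{\Mb_{g,n}}\overline\alpha\,\overline\beta\,\lambda_g.
\end{equation}
The bars denote arbitrary extensions over the boundary. We say that a polynomial in tautological classes is \emph{detected} by a pairing if it pairs nontrivially with some class. A detected polynomial is nonzero in both Chow and cohomology. Following Canning, Larson, and Schmitt \cite{CLS}, a nonzero class that is not detected is called \emph{invisible}.

Faber \cite{Faber} conjectured that \eqref{smoothpairing} is perfect. Pixton \cite{Pixton} disproved this by finding an invisible class in $\R^{12}(\M_{25})$. For \eqref{ctpairing}, invisible classes exist whenever $g\geq2$ and $2g+n\geq 12$ \cite{Petersen,CLS}.

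One would therefore like to know how much the pairings do detect. On $\M_g$, computations suggest that nothing is invisible up to the middle degree $(g-2)/2$; see \cite{Faber,LiuXu2} and \cite[Section 3.2]{Pixton}. Our first theorem proves this for polynomials that do not involve $\kappa_1$.

\begin{thm}\label{middle}
If $2d\leq g-2$, then every nonzero homogeneous polynomial of degree $d$ in $\kappa_2,\kappa_3,\dots$ is detected by \eqref{smoothpairing}. Moreover, for all $n\geq 0$, the map
\[
\qq[\psi_1,\dots,\psi_n,\kappa_2,\kappa_3,\dots]_d\to \H^{2d}(\M_{g,n})
\]
is injective.
\end{thm}

For Hodge classes, we can go well past the middle degree.

\begin{thm}\label{hodge}
Let $P$ be a nonzero homogeneous polynomial of degree $d$ in $\ch_1,\ch_3,\dots$. Then $P$ is detected by \eqref{smoothpairing} in each of the following cases:
\begin{enumerate}
\item $P$ involves neither $\ch_1$ nor $\ch_3$, and $3d\leq 2g-4$;
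\item each monomial of $P$ has at most $\ell$ factors, and $3(d+\ell)\leq 2g-4$.
\end{enumerate}
\end{thm}

Both theorems follow from one criterion, Theorem \ref{criterion} below, which applies to any set of $\kappa$ classes. For a set $S$ of positive integers, let $p_S(d)$ be the dimension of $\qq[\kappa_j: j\in S]_d$. Let $r_S(g,d)$ be the rank of the pairing between this space and $\R^{g-2-d}(\M_g)$.

\begin{thm}\label{threshold}
Suppose $S$ has natural density $\theta>0$ and $\gcd S=1$. Fix $\epsilon>0$. As $g\to\infty$,
\[
\frac{r_S(g,d)}{p_S(d)}\longrightarrow
\begin{cases}
1 & \text{if } d\leq \left(\frac1{1+\theta}-\epsilon\right)g,\\[2pt]
0 & \text{if } d\geq \left(\frac1{1+\theta}+\epsilon\right)g,
\end{cases}
\]
uniformly over the degrees $d$ with $p_S(d)\neq0$.
\end{thm}

The cases $\theta=1$ and $\theta=1/2$ show that the constants $1/2$ and $2/3$ in the detection statements of Theorems \ref{middle} and \ref{hodge} cannot be increased.

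\subsection{Compact type moduli and the Torelli map}
On $\M_{g,n}^{\ct}$, formula \eqref{mumford} acquires boundary terms, and the Hodge classes become independent of the $\kappa$ and $\psi$ classes in low degree.

\begin{thm}\label{compacttype}
If $d\leq g-2$ and $n\geq 0$, then every nonzero element of
\[
\qq[\psi_1,\dots,\psi_n,\ \kappa_1,\kappa_2,\dots,\ \ch_1,\ch_3,\dots]_d
\]
is detected by \eqref{ctpairing}.
\end{thm}

For $n=0$, this covers every degree below the middle. The bound is within one of optimal for all $g$, because $\lambda_g$ vanishes on $\M_{g,n}^{\ct}$.

Let $\mathsf{Tor}:\M_g^{\ct}\to\mathcal{A}_g$ be the Torelli map, and let $\R^*(\mathcal{A}_g)$ be the ring generated by the $\lambda$ classes \cite{vdG,COP}. Lemma \ref{lambdalemma} shows that $\mathsf{Tor}^*$ is injective on $\R^d(\mathcal{A}_g)$ for $d\leq g-1$. Theorem \ref{hodge} shows that $\mathsf{Tor}^*(\lambda_{g-1}P)$ is detected by \eqref{ctpairing} for every $P$ as in that theorem. These classes reach degree about $5g/3$.

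\subsection{Earlier work and remaining questions}
The main input for Theorems \ref{middle}--\ref{threshold} is Faber's intersection number formula. We rewrite it as a negative power of a series, in the spirit of Zhou's residue calculation in \cite{LiuXu2}.

Triangularity arguments for matrices of Hodge integrals go back to Faber and Pandharipande \cite{FP2}. Pandharipande \cite{Pandharipande} determined the $\kappa$ ring of $\M_{g,n}^{\ct}$ for $n>0$, and Janda and Pixton \cite{JP} studied the socle pairings of $\kappa$ classes with boundary classes. Our proof of Theorem \ref{compacttype} uses boundary strata in a similar way. The new ingredient in the smooth case is a family of test series whose cost depends only on the position of an index in $S$, and not on its size.

Our results fall short of the main open questions. We prove neither the completeness of the Faber--Zagier relations, nor the absence of invisible classes in the whole lower half of $\R^*(\M_g)$, nor the conjecture of \cite{CLS} on \eqref{ctpairing} in low codimension. The class $\kappa_1$ cannot simply be added to Theorem \ref{middle}, since relations begin just above degree $g/3$. We do not know whether $\ch_1$ and $\ch_3$ can be added to Theorem \ref{hodge}(1) at the price of an error $o(g)$ in the range.

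\subsection*{Plan of the paper}
In Section \ref{series}, we express Faber's pairing in terms of power series. In Section \ref{test}, we construct the test series and prove the general criterion. Theorems \ref{middle}, \ref{hodge}, and \ref{threshold} are deduced in Section \ref{proofs}. Section \ref{ctsection} contains the proof of Theorem \ref{compacttype}.

\section{The pairing in terms of power series}\label{series}

Fix $g\geq 2$ and $n\geq 0$, and set $N=2g-2+n$. The class $\lambda_g\lambda_{g-1}$ vanishes on every boundary divisor of $\Mb_{g,n}$ except those with a rational tail \cite{Faber}. A rational tail with $m$ markings has $m-2$ moduli, so the product of the $\psi$ classes at these markings vanishes. Hence
\[
\eta=\psi_1\cdots\psi_n\,\lambda_g\lambda_{g-1}
\]
pulls back to zero under the gluing map of every boundary divisor.

The kernel of $\H^*(\Mb_{g,n})\to\H^*(\M_{g,n})$ is spanned by pushforwards along these gluing maps \cite[Corollaire 8.2.8]{Deligne}. Therefore,
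\begin{equation}\label{nonzero}
\int_{\Mb_{g,n}}PQ\,\eta\neq 0\ \text{ for some }Q
\qquad\Longrightarrow\qquad P\neq 0\ \text{ in }\H^*(\M_{g,n}).
\end{equation}
When $n=0$, the integral is the pairing \eqref{smoothpairing}.

Introduce variables $y_1,\dots,y_n$ of degree $1$ and $s_1,s_2,\dots$ with $\deg s_j=j$. We pair $\qq[\psi,\kappa]$ with $\qq[[y,s]]$ by setting
\begin{equation}\label{apolar}
\langle\psi^a\kappa^m,\ y^{a'}s^{m'}\rangle=\delta_{a,a'}\,\delta_{m,m'}\prod_j m_j!.
\end{equation}
Multiplication by $\kappa_j$ is adjoint to $\partial_j=\partial/\partial s_j$.

Define polynomials $t_j$ in the $s$ variables by
\[
\sum_{j\geq 0}t_jz^j=\exp\Big(-\sum_{j\geq1}s_jz^j\Big).
\]
For integers $a,j\geq 0$, set
\[
\rho_j(a)=\frac{(2a+1)!!}{(2a+2j+1)!!},\qquad
W_a=\sum_{j\geq0}\rho_j(a)\,t_j,\qquad
V_a(y)=\sum_{j\geq0}\rho_j(a)\,y^j,\qquad
w_a=\frac{W_a}{W_0}.
\]
These series all have constant term $1$, and $w_0=1$.

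\begin{prop}\label{formula}
There is a constant $c\neq0$ such that
\[
\int_{\Mb_{g,n}}P\,\eta=c\,\Big\langle P,\ W_0^{-N}\prod_{l=1}^nV_0(y_l)\Big\rangle
\]
for all $P\in\qq[\psi,\kappa]$ homogeneous of degree $g-2$.
\end{prop}

\begin{proof}
Faber's intersection number formula \cite{Faber}, proven in \cite{GetzlerPandharipande,Givental} and again in \cite{LiuXu1}, states that
\begin{equation}\label{faber}
\int_{\Mb_{g,r}}\psi_1^{b_1+1}\cdots\psi_r^{b_r+1}\lambda_g\lambda_{g-1}
=C_g\,\frac{(2g-3+r)!}{\prod_i(2b_i+1)!!}
\end{equation}
whenever $b_i\geq 0$ and $\sum b_i=g-2$. The constant $C_g$ is nonzero \cite[Theorem 2]{Faber}.

Let $\pi_r:\Mb_{g,n+r}\to\Mb_{g,n}$ be the forgetful map. The standard conversion between $\kappa$ and $\psi$ classes \cite{AC,KMZ} reads
\[
\prod_{l=1}^n\psi_l^{a_l+1}\cdot\exp\Big(\sum_j s_j\kappa_j\Big)
=\sum_{r\geq0}\frac{(-1)^r}{r!}\,
\pi_{r*}\Big(\prod_{l=1}^n\psi_l^{a_l+1}\prod_{i=1}^r\sum_{j\geq1}t_j\psi_{n+i}^{j+1}\Big).
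\]
Multiply by $\lambda_g\lambda_{g-1}$ and integrate using \eqref{faber}. The result is the part of degree $g-2-\sum a_l$ of
\[
C_g\prod_{l}\rho_{a_l}(0)\sum_{r\geq0}\frac{(-1)^r(N-1+r)!}{r!}(W_0-1)^r
=C_g\,(N-1)!\ W_0^{-N}\prod_l\rho_{a_l}(0).
\]
The proposition follows with $c=C_g(N-1)!$.
\end{proof}

\begin{definition}
Let $\mathsf{T}_k\subset\qq[[y,s]]$ be the span of the series
\[
W_0^{-N}\,w_{a_1}\cdots w_{a_r}\prod_{l=1}^nV_{b_l}(y_l),
\qquad r\geq0,\quad a_i\geq1,\quad b_l\geq0,\quad \sum a_i+\sum b_l=k.
\]
\end{definition}

\begin{lem}\label{testspace}
Suppose $d+k=g-2$, and let $P\in\qq[\psi,\kappa]$ be homogeneous of degree $d$. If $\langle P,G\rangle\neq0$ for some $G\in\mathsf{T}_k$, then $\int PQ\,\eta\neq0$ for some $Q\in\qq[\psi,\kappa]$ of degree $k$.
\end{lem}

\begin{proof}
Suppose that all these integrals vanish. The adjoint of multiplication by $\psi_l^b$ sends $V_0(y_l)$ to $V_b(y_l)/(2b+1)!!$. By Proposition \ref{formula}, $P$ therefore annihilates
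\[
\partial_{a_1}\cdots\partial_{a_r}\big(W_0^{-N}\big)\prod_lV_{b_l}(y_l)
\]
whenever $\sum a_i+\sum b_l=k$.

Since $\partial_bt_j=-t_{j-b}$, we have $\partial_bW_a=-\rho_b(a)W_{a+b}$. By the chain rule,
\[
\partial_{a_1}\cdots\partial_{a_r}\big(W_0^{-N}\big)
=W_0^{-N}\left(\frac{N(N+1)\cdots(N+r-1)}{\prod_i(2a_i+1)!!}\,w_{a_1}\cdots w_{a_r}+\cdots\right).
\]
The omitted terms are products of fewer than $r$ series $w_a$, with the same sum of indices. The displayed coefficient is nonzero because $N>0$. By induction on $r$, the polynomial $P$ annihilates $\mathsf{T}_k$.
\end{proof}

\section{Test series and the independence criterion}\label{test}

Let $S=\{j_1<j_2<\cdots\}$ be a set of positive integers. We define the \emph{cost} of a monomial in the $\psi$ classes and the $\kappa_j$ with $j\in S$ by
\[
\cost\Big(\prod_l\psi_l^{a_l}\prod_i\kappa_{j_i}^{m_i}\Big)=\sum_la_l+\sum_i(i+1)m_i.
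\]
Its \emph{length} is $\sum_i m_i$. Likewise, the length of a monomial in $y$ and $s$ is its number of $s$ factors.

\begin{thm}\label{criterion}
Let $P\in\qq[\psi_1,\dots,\psi_n,\kappa_j:j\in S]$ be nonzero and homogeneous of degree $d$. Suppose that some monomial $M$ of maximal length in $P$ satisfies
\[
d+\cost(M)\leq g-2.
\]
Then $\int_{\Mb_{g,n}}PQ\,\eta\neq0$ for some $Q\in\qq[\psi,\kappa]$ of degree $g-2-d$.
\end{thm}

The proof assigns a series to each factor of $M$. We begin with an interpolation statement.

\begin{lem}\label{interpolation}
For each $i$, there are $\gamma_0,\dots,\gamma_{i+1}\in\qq$ such that
\[
\sum_a\gamma_a=\sum_aa\gamma_a=0
\qquad\text{and}\qquad
\sum_a\gamma_a\,\rho_{j_h}(a)=-\delta_{h,i}\quad\text{for }1\leq h\leq i.
\]
\end{lem}

\begin{proof}
Let $\Delta\phi(a)=\phi(a+1)-\phi(a)$. We seek the functional $\phi\mapsto\sum_a\gamma_a\phi(a)$ as a linear combination of the functionals $\phi\mapsto\Delta^m\phi(0)$ with $2\leq m\leq i+1$. The first two conditions then hold automatically. It suffices to show that the $i\times i$ matrix $\big(\Delta^m\rho_{j_h}(0)\big)_{m,h}$ is invertible.

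We have $\rho_j(a+1)=(2a+3)\rho_{j+1}(a)$ and $\rho_j(a)=(2a+2j+3)\rho_{j+1}(a)$. Hence $\Delta\rho_j=-2j\,\rho_{j+1}$, and
\[
\Delta^m\rho_j(0)=(-2)^m\,\frac{j(j+1)\cdots(j+m-1)}{(2j+2m+1)!!}
=(-2)^m\,\frac{j(j+1)}{(2j+2i+3)!!}\,q_m(j),
\]
where
\[
q_m(x)=\prod_{l=2}^{m-1}(x+l)\prod_{l=m+1}^{i+1}(2x+2l+1).
\]
Each $q_m$ has degree $i-1$. For $2\leq m'\leq i+1$, we have $q_m(-m')=0$ when $m>m'$, while $q_{m'}(-m')\neq0$. Thus $q_2,\dots,q_{i+1}$ form a basis for the polynomials of degree at most $i-1$. Their matrix of values at the $i$ distinct points $j_1,\dots,j_i$ is therefore invertible. It differs from our matrix by nonzero scalings of the rows and columns.
\end{proof}

With $\gamma_a$ as in Lemma \ref{interpolation}, define
\[
f_i=\sum_{a=0}^{i+1}\gamma_a\,w_a\,w_1^{\,i+1-a}.
\]
In each term, the indices of the $w$ factors sum to $i+1$.

\begin{lem}\label{kappaseries}
After setting $s_j=0$ for all $j\notin S$, we have
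\[
f_i=s_{j_i}+(\text{linear terms in the } s_{j_h}\text{ with }h>i)+(\text{terms of length at least }2).
\]
\end{lem}

\begin{proof}
Modulo terms of length at least $2$, we have $t_j\equiv-s_j$ for $j\geq 1$, and so
\[
w_aw_1^{\,i+1-a}\equiv 1-\sum_{j\geq1}s_j\Big(\rho_j(a)-\rho_j(0)+(i+1-a)\big(\rho_j(1)-\rho_j(0)\big)\Big).
\]
Apart from $\rho_j(a)$, every term on the right is an affine function of $a$. Such terms vanish when summed against $\gamma_a$. Hence
\[
f_i\equiv-\sum_{j\geq1}s_j\sum_a\gamma_a\rho_j(a),
\]
and the claim follows from Lemma \ref{interpolation}.
\end{proof}

The analogue for $\psi$ classes is simpler.

\begin{lem}\label{psiseries}
For each $a\geq0$, there is a linear combination $h_a(y)$ of the series $V_b(y)\,w_1^{\,a-b}$ with $0\leq b\leq a$ such that
\[
h_a(y)\big|_{s=0}=y^a+O(y^{a+1}).
\]
\end{lem}

\begin{proof}
We must show that the matrix $(\rho_j(b))_{0\leq j,b\leq a}$ is invertible. For $j\leq a$, the quotient $\rho_j(b)/\rho_a(b)$ is a polynomial in $b$ of degree exactly $a-j$. These $a+1$ polynomials form a basis for the polynomials of degree at most $a$. Their matrix of values at $0,\dots,a$ is therefore invertible.
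\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Write $M=\prod_l\psi_l^{a_l}\prod_i\kappa_{j_i}^{m_i}$, let $\ell$ be its length, and set $k=g-2-d$. Because $\cost(M)\leq k$, the series
\[
G=W_0^{-N}\ w_1^{\,k-\cost(M)}\prod_if_i^{m_i}\prod_lh_{a_l}(y_l)
\]
lies in $\mathsf{T}_k$.

To compute $\langle P,G\rangle$, we may set $s_j=0$ for $j\notin S$. By Lemmas \ref{kappaseries} and \ref{psiseries}, every monomial of $G$ then has length at least $\ell$. The part of length exactly $\ell$ is
\[
\prod_ly_l^{a_l}\prod_is_{j_i}^{m_i}+(\text{terms of degree greater than }d).
\]
On the other hand, every monomial of $P$ has degree $d$ and length at most $\ell$. Thus $\langle P,G\rangle$ equals $\prod_i m_i!$ times the coefficient of $M$ in $P$, which is nonzero. Lemma \ref{testspace} finishes the proof.
\end{proof}

\section{Proofs of Theorems \ref{middle}, \ref{hodge}, and \ref{threshold}}\label{proofs}

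\begin{proof}[Proof of Theorem \ref{middle}]
Take $S=\{2,3,\dots\}$, so that $j_i=i+1$. The cost of every monomial equals its degree. Theorem \ref{criterion} therefore applies whenever $2d\leq g-2$. The case $n=0$ is the first statement, and \eqref{nonzero} gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hodge}]
By \eqref{mumford}, we may replace each $\ch_j$ with $\kappa_j$.

For (1), take $S=\{5,7,\dots\}$. Then $j_i=2i+3$, so $i+1\leq j_i/2$. Every monomial of degree $d$ has cost at most $d/2$, and $d+d/2\leq g-2$ by assumption.

For (2), take $S=\{1,3,\dots\}$. Then $i+1=(j_i+3)/2$. Every monomial of $P$ has cost at most $(d+3\ell)/2$, and $d+(d+3\ell)/2\leq g-2$ by assumption.

In both cases, Theorem \ref{criterion} applies with $n=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
For a set $S$ of density $\theta>0$ with $\gcd S=1$, we have
\begin{equation}\label{partitions}
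\log p_S(d)\sim\pi\sqrt{2\theta d/3}
\end{equation}
as $d\to\infty$ \cite{Nathanson}. The ordinary partition function $p(d)$ is the case $\theta=1$.

Suppose first that $d\geq(\frac1{1+\theta}+\epsilon)g$. The rank is zero if $d>g-2$. Otherwise,
\[
g-2-d\leq\theta d-\epsilon g\leq(\theta-\epsilon)d.
\]
Since the $\kappa$ classes generate $\R^*(\M_g)$, we have $r_S(g,d)\leq p(g-2-d)$. The ratio tends to $0$ by \eqref{partitions}.

Now suppose that $d\leq(\frac1{1+\theta}-\epsilon)g$. Choose $\delta>0$ such that
\[
(1+\theta+\delta)\Big(\frac1{1+\theta}-\epsilon\Big)\leq 1-3\delta.
\]
Choose $J$ such that $i+1\leq(\theta+\delta)j_i$ whenever $j_i>J$. We have $i+1\leq 2j_i$ for all $i$.

Call a monomial $M$ of degree $d$ \emph{good} if its factors $\kappa_j$ with $j\leq J$ have total degree at most $\delta g$. For good $M$ and large $g$,
\[
d+\cost(M)\leq(1+\theta+\delta)d+2\delta g\leq(1-\delta)g\leq g-2.
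\]
By Theorem \ref{criterion}, every nonzero linear combination of good monomials is detected. Hence $r_S(g,d)$ is at least the number of good monomials.

If $d\leq\delta g$, every monomial is good. If $d>\delta g$, the number of monomials that are not good is at most
\[
(d+1)^J\max_{m\leq(1-\delta)d}p_S(m).
\]
By \eqref{partitions}, this is $o(p_S(d))$, so the ratio tends to $1$.
\end{proof}

\section{Curves of compact type}\label{ctsection}

We add variables $u_1,u_3,\dots$ with $\deg u_j=j$, and extend \eqref{apolar} so that multiplication by $\ch_j$ is adjoint to $\partial/\partial u_j$.

Let $\Gamma$ be a stable tree with gluing map $\xi_\Gamma$. Choose a tautological class $\beta_v$ at each vertex $v$, and set
\[
F_v=\int_{\Mb_{g(v),n(v)}}\beta_v\,\lambda_{g(v)}\,
\exp\Big(\sum_js_j\kappa_j+\sum_{j\text{ odd}}u_j\ch_j\Big)\prod_{l}\frac1{1-y_l\psi_l}.
\]
The last product runs over those of the markings $1,\dots,n$ that lie on $v$. Under $\xi_\Gamma^*$, the classes $\kappa_j$ and $\ch_j$ become sums over the vertices, and $\lambda_g$ becomes $\prod_v\lambda_{g(v)}$. Therefore,
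\begin{equation}\label{product}
\int_{\Mb_{g,n}}P\cdot\xi_{\Gamma*}\Big(\prod_v\beta_v\Big)\,\lambda_g
=\Big\langle P,\ \prod_vF_v\Big\rangle .
\end{equation}
If $\beta_v$ has the socle degree $2g(v)-3+n(v)$ and $\int\beta_v\lambda_{g(v)}=1$, then $F_v=1$. Such a class exists at every vertex, for instance a suitable multiple of a stratum with elliptic tails and trivalent rational components. We then call the vertex \emph{inert}.

We first treat polynomials in the Hodge classes alone.

\begin{lem}\label{lambdalemma}
If $e\leq h-1$, then every nonzero $P\in\qq[\ch_1,\ch_3,\dots]_e$ is detected by the pairing \eqref{ctpairing} on $\M_{h,1}^{\ct}$.
\end{lem}

\begin{proof}
We set $y=s=0$ and use induction on $h$, the case $h=1$ being clear. Suppose $P$ is not detected. We apply \eqref{product} to the gluing maps
\[
\Mb_{h-b,1}\times\Mb_{b,2}\to\Mb_{h,1}.
\]
If $e<h-1$, take $b=1$ and make the second vertex inert. Then $P$ is not detected in genus $h-1$, so $P=0$. We may thus assume $e=h-1$.

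For odd $j\geq3$, set $b=(j+3)/2$, so that $b\leq j$. Define
\[
U_j=\int_{\Mb_b}\lambda_b\exp\Big(\sum_{i\text{ odd}}u_i\ch_i\Big),
\]
a homogeneous polynomial of degree $j=2b-3$. Mumford's relations give
\[
(2b-3)!\,\ch_{2b-3}\,\lambda_b=\pm\lambda_b\lambda_{b-1}\lambda_{b-2},
\]
and this class has nonzero integral \cite[Theorem 4]{FP1}. So $u_j$ appears in $U_j$ with nonzero coefficient. It follows that $u_1,U_3,U_5,\dots$ freely generate $\qq[u]$. In particular, the ideal $I=(U_3,U_5,\dots)$ has codimension one in every degree.

For odd $j$ with $3\leq j\leq e$, put $\beta_v=\psi_1\psi_2$ on the factor $\Mb_{b,2}$. By the dilaton equation, $F_v$ is a nonzero multiple of $U_j$. Define a polynomial $P_j$ of degree $e-j$ by
\[
\langle P_j,G\rangle=\langle P,U_jG\rangle\quad\text{for all }G.
\]
By \eqref{product}, $P_j$ is not detected on $\M^{\ct}_{h-b,1}$. Since $e-j\leq h-b-1$, the induction hypothesis gives $P_j=0$. Thus $P$ annihilates $I$.

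Now regard $\lambda_e$ as a polynomial in the odd Chern characters; this polynomial is nonzero. By the Whitney formula,
\[
\langle\lambda_e,U_jG\rangle=\langle\lambda_{e-j},G\rangle\int_{\Mb_b}\lambda_j\lambda_b=0,
\]
because $j\geq b$ and $\lambda_b^2=0$. So $\lambda_e$ also annihilates $I$, and $P$ is a multiple of $\lambda_e=\lambda_{h-1}$. By \eqref{faber}, $\lambda_{h-1}$ pairs nontrivially with $\psi_1^{h-1}$. Hence $P=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compacttype}]
Let $P$ be nonzero of degree $d\leq g-2$. We choose a monomial $L\cdot\psi^a\cdot\kappa_{m_1}\cdots\kappa_{m_r}$ of $P$, where $L$ is a monomial in the $\ch_j$, in three steps:
\begin{enumerate}
\item choose $L$ of minimal degree $e$;
\item given $L$, choose $a=(a_1,\dots,a_n)$ with $\sum a_l$ minimal;
\item given $L$ and $a$, choose the $\kappa$ monomial with $r$ maximal.
\end{enumerate}

We build a stable tree from a chain of vertices, with inert elliptic tails attached along the chain. The vertices of the chain are as follows, in order.
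\begin{itemize}
\item One vertex of genus $e+1$. By Lemma \ref{lambdalemma} and linear duality, we can choose $\beta_v$ so that $F_v$ is homogeneous of degree $e$ and $F_v|_{s=0}$ is the monomial in $u$ dual to $L$.
\item For each marking $l$, a rational vertex carrying that marking and $a_l$ elliptic tails, with $\beta_v=1$. Its moduli space is $\Mb_{0,a_l+3}$. Thus $F_v$ is $y_l^{a_l}$ plus terms of lower degree in $y_l$, and it does not involve $u$.
\item For each $i=1,\dots,r$, a vertex of genus $1$ carrying $m_i-1$ elliptic tails, with $\beta_v=24$. Its moduli space is $\Mb_{1,m_i+1}$, on which $\lambda_1^2=0$ and $\int\kappa_{m_i}\lambda_1=1/24$. Thus $F_v$ involves only the $s$ variables, and it equals $s_{m_i}$ plus terms of length at least $2$.
\item One inert vertex of genus $g-d-1\geq1$.
\end{itemize}
The total genus is $(e+1)+\sum a_l+\sum m_i+(g-d-1)=g$.

We now evaluate \eqref{product}. Every monomial of $\prod_vF_v$ has degree at most $e$ in $u$. By (1), only monomials of $P$ with Hodge part $L$ can contribute. Every monomial of $\prod_vF_v$ has degree at most $a_l$ in $y_l$. By (2), only those with $\psi$ part $\psi^a$ can contribute.

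The remaining factor is $s_{m_1}\cdots s_{m_r}$ plus terms of length greater than $r$. By (3), only the chosen monomial contributes. The integral \eqref{product} is therefore a nonzero multiple of its coefficient in $P$, and $P$ is detected.
\end{proof}

\end{document}
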